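\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Homeo}{Homeo}
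\DeclareMathOperator*{\mean}{mean}

\title{Lipschitz maps as fibrations and\\
a logarithmic constant in Shikata's smoothing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kondo proved that a Lipschitz map $F:M^m\to N^n$, $m\ge n$, between closed
Riemannian manifolds is a uniform limit of Ehresmann fibrations if it has no
singular points in the sense of Clarke. Our main theorem assumes less, namely
that the limits of the mean values of $dF$ over small balls are surjective, and
concludes that $F$ is itself a fibration. It is always a Hurewicz fibration. It
is topologically equivalent to its smooth approximations if $m-n\le2$, and in
all dimensions after $M$ is multiplied by a $2$-torus. The bound $m-n\le 2$ is
sharp. Even under Clarke's condition the equivalence need not be Lipschitz: a
fiber can have Hausdorff dimension greater than $m-n$ exactly when $m>n\ge2$.
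As an application, closed Riemannian $m$-manifolds related by a homeomorphism
of distortion at most $1+1/(32+10\log m)$ are diffeomorphic. Karcher's bound
for this is $1+O(m^{-1/2})$.
\end{abstract}

\section{Introduction}

\subsection{Background: smoothing of Lipschitz maps}

In this article $M$ and $N$ are closed connected Riemannian manifolds of
dimensions $m\ge n\ge1$, and $F:M\to N$ is a Lipschitz map with Lipschitz
constant $\Lip(F)$. An {\em Ehresmann fibration} is a smooth, smoothly locally
trivial fiber bundle projection.

Two kinds of hypotheses have been used to approximate $F$ by smooth maps of
maximal rank. The first is metric. Shikata \cite{Sh} proved that a
homeomorphism whose distortion $\Lip(F)\Lip(F^{-1})$ is close enough to $1$ is
a limit of diffeomorphisms. Karcher \cite{Kar} obtained the explicit condition
\begin{equation}\label{karcher}
\Lip(F)\Lip(F^{-1})\le 1+\Big\{\frac{8}{\pi}(m-1)\Big\}^{-1/2},
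\end{equation}
which we quote in the form used in \cite[Section 1.3]{KT}.

The second comes from Clarke's nonsmooth analysis \cite{Cl}. The
{\em generalized differential} $\partial F(p)$ is the convex hull of all limits
of $dF_{x_i}$, where $x_i\to p$ through points of differentiability. The point
$p$ is {\em nonsingular in the sense of Clarke} if all elements of
$\partial F(p)$ have maximal rank. After the work of Kondo and Tanaka \cite{KT}
on immersions, Kondo proved the following.

\begin{theorem}[{\cite{Ko}}]\label{kondo}
If every point of $M$ is nonsingular for $F$ in the sense of Clarke, then $F$
is a uniform limit of Ehresmann fibrations.
\end{theorem}

\subsection{Nonsingular points in the mean}

Theorem \ref{kondo} leaves two questions. First, it does not cover Shikata's
situation, since a homeomorphism of distortion arbitrarily close to $1$ can
have $0\in\partial F(p)$. Is there one hypothesis containing both? Second, a
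uniform limit of fibrations need not be a fibration; a limit of diffeomorphisms
of the circle may collapse an arc. What is the structure of $F$ itself?

We answer both by replacing the convex hull with mean values. Embed $N$
isometrically in some $\R^\ell$. Let $\B_r(o_x)\subset T_xM$ be the open ball
of radius $r$ about the origin, and let $\mean$ denote the mean value with
respect to Lebesgue measure. For $0<r<\inj(M)$ define the linear map
\[
A_r(x):=\mean_{v\in\B_r(o_x)}d(F\circ\exp_x)_v\ \in\ \cL(T_xM,\R^\ell).
\]

\begin{definition}\label{defmean}
The {\em mean differential} $\cA F(p)$ is the set of all limits of sequences
$A_{r_i}(x_i)$ in the vector bundle $\cL(TM,\R^\ell)$, where $x_i\to p$ and
$r_i\to0$. We call $p$ {\em nonsingular in the mean} if every element of
$\cA F(p)$ has rank $n$.
\end{definition}

We have $\cA F(p)\subset\partial F(p)$ (Lemma \ref{inclusion}), so Clarke's
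condition implies ours. The converse fails (Remark \ref{spiral}). Generalized
derivatives built from smooth approximations appear in Warga's derivate
containers \cite{Wa} and in the mollifier subgradients of \cite{ENW}.
Definition \ref{defmean} is a Riemannian instance of that idea.

\subsection{Main theorem}

A {\em Hurewicz fibration} is a map with the homotopy lifting property for all
spaces. A continuous map from a closed manifold $X$ onto a metric space is
{\em cell-like} if the preimage of each point is contractible in each of its
neighborhoods in $X$. We write $\T^k$ for a flat $k$-torus.

\begin{theorem}[Main Theorem]\label{main}
Assume that every point of $M$ is nonsingular in the mean for $F$. Then there
are constants $t_0,C>0$ and smooth families, indexed by $t\in(0,t_0]$, of
Ehresmann fibrations $f_t:M\to N$ and diffeomorphisms $h_t:M\to M$, with
$h_{t_0}=\id$, such that the following hold for $f:=f_{t_0}$.
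\begin{enumerate}[{\rm (i)}]
\item $\max_x d_N(f_t(x),F(x))\le Ct$, $\ \Lip(f_t)\le(1+Ct)\Lip(F)$, and
$f_t\circ h_t=f$.
\item As $t\downarrow0$, $h_t$ converges uniformly to a map $h_0$ with
$F\circ h_0=f$, and $h_0:f^{-1}(y)\to F^{-1}(y)$ is cell-like for every
$y\in N$.
\item $F$ is a Hurewicz fibration, fiber homotopy equivalent to $f$.
\item If $m-n\le2$, then $h_0$ is a uniform limit of homeomorphisms $H:M\to M$
with $F\circ H=f$. In particular $F$ is a locally trivial fibration. For
$m-n\ge3$ such homeomorphisms exist if and only if every fiber of $F$ is a
closed topological $(m-n)$-manifold.
\item In all dimensions there is a homeomorphism $H$ of $M\times\T^2$ with
$F\circ\pr\circ H=f\circ\pr$, where $\pr:M\times\T^2\to M$ is the projection.
\end{enumerate}
\end{theorem}

\begin{remark}
We compare Theorem \ref{main} with earlier work.
\begin{enumerate}[{\rm (i)}]
\item Assertion (i) already contains Theorem \ref{kondo}. A bound on the
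Lipschitz constants of approximating immersions is in \cite{KT}.
\item Under Clarke's condition in Euclidean space, Arutyunov, Izmailov and
Zhukovskiy \cite{AIZ} constructed continuous local right inverses. The
existence of local sections also follows from assertion (iii).
\item The closest precedents for (iii) and (iv) concern almost submetries. Xu
\cite{Xu} proved that a proper $1.023$-Lipschitz and co-Lipschitz map from an
Alexandrov space to a Riemannian manifold is a Hurewicz fibration. Rong and Xu
\cite{RX} proved local triviality when its fibers are manifolds. Like them, we
combine retractions onto fibers with controlled topology. Our source is
Riemannian, but we impose no pinching on the Lipschitz and co-Lipschitz
constants. The fiber bundle theorems of Fujioka \cite{Fu} and Jiang--Yao
\cite{JY} treat particular maps built from distance functions on collapsing
Alexandrov spaces.
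\end{enumerate}
\end{remark}

\subsection{Shikata's theorem with a logarithmic constant}

The next result shows that maps of small distortion satisfy our hypothesis. Set
\[
\ve_m:=\frac{1}{32+10\log m},
\]
and let $\ol B_r(x)$ denote a closed metric ball.

\begin{theorem}\label{criterion}
Let $U\subset M$ be open and let $F|_U$ be $a$-Lipschitz, where $a>0$. Assume
one of the following:
\begin{enumerate}[{\rm (a)}]
\item $F(\ol B_r(x))\supset\ol B_{(1-\ve_m^2)ar}(F(x))$ whenever
$\ol B_r(x)\subset U$;
\item $m=n$, and $d_N(F(x),F(x'))\ge a\,d_M(x,x')/(1+\ve_m)$ for all
$x,x'\in U$.
\end{enumerate}
Then every point of $U$ is nonsingular in the mean for $F$.
\end{theorem}

Thus Theorem \ref{main} applies whenever each point of $M$ satisfies Clarke's
condition or has a neighborhood satisfying (a) or (b).

\begin{corollary}\label{shikata}
A homeomorphism $F:M\to N$ with
\[
\Lip(F)\Lip(F^{-1})\le1+\frac{1}{32+10\log m}
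\]
is a uniform limit of diffeomorphisms.
\end{corollary}

This replaces the order $m^{-1/2}$ in Eq.\,\eqref{karcher}, the best that we
know of in the literature, by $1/\log m$. Karcher's numerical value is the
better one in low dimensions, and ours is better for $m\ge6000$.

\subsection{Sharpness of the main theorem}

\begin{theorem}\label{sharp}
\begin{enumerate}[{\rm (A)}]
\item For every sufficiently large $n$ there is a Lipschitz map
$\T^{n+3}\to\T^n$ which is everywhere nonsingular in the mean, has a fiber that
is not a topological manifold, and is not locally trivial.
\item For all $m>n\ge2$ there is a Lipschitz map $\T^m\to\T^n$ which is
everywhere nonsingular in the sense of Clarke and has a fiber of Hausdorff
dimension greater than $m-n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{sharp} limits possible improvements as follows.
\begin{enumerate}[{\rm (i)}]
\item By (A), the bound $m-n\le2$ in Theorem \ref{main} (iv) cannot be raised,
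and the torus factor in (v) cannot be dropped.
\item By (B), neither $h_0$ nor $H$ can be chosen Lipschitz in general, even
under the hypothesis of Theorem \ref{kondo}. The range of dimensions in (B) is
exact. If $m=n$ or $n=1$, then Clarke's inverse function theorem \cite{Cl}
shows that the fibers are Lipschitz submanifolds of dimension $m-n$.
\item We do not know whether a fiber can fail to be a topological manifold
under Clarke's stronger condition when $m-n\ge3$ and $n\ge2$. Nor do we know
whether Corollary \ref{shikata} holds with a constant independent of $m$.
\end{enumerate}
\end{remark}

Section \ref{sec2} records two properties of the mean differential. In Section
\ref{sec3} we construct $f_t$ and $h_t$, and in Section \ref{sec4} we prove the
main theorem. Section \ref{sec5} contains the proofs of Theorem
\ref{criterion} and Corollary \ref{shikata}. The two examples of Theorem
\ref{sharp} are built in Section \ref{sec6}.

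\section{The mean differential of Lipschitz maps}\label{sec2}

\begin{lemma}\label{inclusion}
For every $p\in M$ we have $\emptyset\ne\cA F(p)\subset\partial F(p)$. In
particular the elements of $\cA F(p)$ take their values in $T_{F(p)}N$.
\end{lemma}

\begin{proof}
The maps $A_r(x)$ are uniformly bounded, so $\cA F(p)\neq\emptyset$. Identify
the tangent spaces near $p$ by a chart, and fix $\eta>0$. For almost all $q$
near $p$, $dF_q$ lies within $\eta$ of $\partial F(p)$. Moreover
$d(\exp_x)_v\to\id$ as $x\to p$ and $v\to0$. Hence, if $x$ is near $p$ and $r$
is small, then $d(F\circ\exp_x)_v$ lies in the closed $2\eta$-neighborhood of
$\partial F(p)$ for almost all $v\in\B_r(o_x)$. This neighborhood is convex, so
it contains $A_r(x)$. Since $\partial F(p)$ is compact and $\eta$ is arbitrary,
the inclusion follows.
\end{proof}

We write $A^*$ for the adjoint of a linear map $A$.

\begin{lemma}\label{uniform}
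If every point of $M$ is nonsingular in the mean, then there are
$\delta,r_0>0$ such that $\|A_r(x)^*w\|\ge3\delta\|w\|$ for all $x\in M$,
$r\in(0,r_0]$ and $w\in T_{F(x)}N$.
\end{lemma}

\begin{proof}
Otherwise there are $x_i\in M$, $r_i\to0$ and unit vectors
$w_i\in T_{F(x_i)}N$ with $A_{r_i}(x_i)^*w_i\to0$. A subsequence yields
$p\in M$, $A\in\cA F(p)$ and a unit vector $w\in T_{F(p)}N$ with $A^*w=0$. This
is impossible, because $A$ maps onto $T_{F(p)}N$.
\end{proof}

\section{Smooth approximation by a family of fibrations}\label{sec3}

In this section and the next, every point of $M$ is nonsingular in the mean,
$L:=\Lip(F)$, and $\delta$ is as in Lemma \ref{uniform}. The letter $C$ denotes
positive constants which are independent of $t$ and of the points involved.

\subsection{The approximating fibrations}

We use the Riemannian convolution of Greene and Wu \cite{GW}. Choose a smooth
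radial function $\rho\ge0$ on $\R^m$ with integral $1$ and support in the unit
ball, whose $L^1$-distance from the normalized indicator function of that ball
is at most $\delta/L$. For $0<t<\inj(M)/2$ set
\[
\wt F_t(x):=\int_{T_xM}\rho(v)\,F(\exp_xtv)\,dv\ \in\R^\ell .
\]
The substitution $q=\exp_xtv$ expresses this as the integral of $F$ against a
smooth kernel, so $\wt F_t(x)$ is smooth in $(x,t)$. Since
$t\mapsto F(\exp_xtv)$ is $L$-Lipschitz for $\|v\|\le1$,
\begin{equation}\label{time}
\|\wt F_t-F\|\le Lt,\qquad \|\partial_t\wt F_t\|\le L .
\end{equation}

\begin{lemma}\label{jacobi}
$\|(d\wt F_t)_x\|\le L+Ct^2$ and $\|(d\wt F_t)_x-A_t(x)\|\le\delta+Ct^2$.
\end{lemma}

\begin{proof}
Let $\xi\in T_xM$ be a unit vector. Identify the tangent spaces along the
geodesic $s\mapsto\exp_xs\xi$ by parallel transport, which preserves $\rho$ and
$dv$. Rademacher's theorem and dominated convergence give
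\[
(d\wt F_t)_x\xi=\int\rho(v)\,dF_{\exp_xtv}\big(J_v(t)\big)\,dv,
\]
where $J_v$ is the Jacobi field along $t\mapsto\exp_xtv$ with $J_v(0)=\xi$ and
$J_v'(0)=0$. By the Jacobi equation, both $J_v(t)$ and $d(\exp_x)_{tv}\xi$ are
within $Ct^2$ of the parallel translate of $\xi$. This proves the first
inequality. It also shows that $(d\wt F_t)_x$ is within $Ct^2$ of
$\int\rho(v)\,d(F\circ\exp_x)_{tv}\,dv$. The second inequality now follows from
the choice of $\rho$.
\end{proof}

Let $\pi$ be the nearest point projection of a tubular neighborhood of $N$ onto
$N$. For small $t$ we define $f_t:=\pi\circ\wt F_t$.

\begin{proposition}\label{family}
There is $t_0>0$ such that each $f_t$, $t\in(0,t_0]$, is an Ehresmann fibration
satisfying
\[
d_N(f_t(x),F(x))\le Ct,\qquad \|\partial_tf_t\|\le C,\qquad
\Lip(f_t)\le(1+Ct)L,
\]
and $\|(df_t)_x^*w\|\ge\delta\|w\|$ for all $x\in M$ and $w\in T_{f_t(x)}N$.
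\end{proposition}

\begin{proof}
The first two estimates follow from Eq.\,\eqref{time}. The map
$P_x:=d\pi_{F(x)}$ is the orthogonal projection onto $T_{F(x)}N$, and
$\|d\pi_{\wt F_t(x)}-P_x\|\le Ct$. Lemma \ref{jacobi} therefore gives the third
estimate, as well as $\|(df_t)_x-P_xA_t(x)\|\le\delta+Ct$. A unit vector
$w\in T_{f_t(x)}N$ satisfies $\|P_xw\|\ge1-Ct$. By Lemma \ref{uniform},
\[
\|(df_t)_x^*w\|\ge3\delta(1-Ct)-\delta-Ct\ge\delta
\]
for small $t$. Thus $f_t$ is a submersion from a closed manifold to a connected
one, and Ehresmann's theorem \cite{Eh} applies.
\end{proof}

\subsection{The isotopy and the retractions onto fibers}

The right inverse $R_t:=df_t^*(df_t\,df_t^*)^{-1}$ of $df_t$ is smooth in
$(x,t)$ and has norm at most $1/\delta$. Hence the time-dependent vector field
$-R_t(\partial_tf_t)$ is smooth and bounded on $M\times(0,t_0]$. Let $h_t$ be
its flow with $h_{t_0}=\id$. Then $\partial_t(f_t\circ h_t)=0$, and so
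\begin{equation}\label{flow}
f_t\circ h_t=f,\qquad d_M(h_t(x),h_s(x))\le C|t-s| .
\end{equation}
It follows that $h_t$ converges uniformly, as $t\downarrow0$, to a continuous
surjection $h_0:M\to M$ with $F\circ h_0=f$. The maps $k_t:=h_0\circ h_t^{-1}$
satisfy
\begin{equation}\label{kt}
F\circ k_t=f_t,\qquad d_M(k_t(x),x)\le Ct .
\end{equation}

Suppose that $d_N(f_t(x),y)<\inj(N)$. Lift the minimal geodesic from $f_t(x)$
to $y$ by means of $R_t$ to a curve starting at $x$, and let $r_t(x,y)$ be its
end point. Then $r_t(x,y)$ is continuous in $(t,x,y)$, and
\begin{equation}\label{rt}
f_t(r_t(x,y))=y,\qquad d_M(r_t(x,y),x)\le\delta^{-1}d_N(f_t(x),y).
\end{equation}

\section{Proof of Main Theorem (Theorem \ref{main})}\label{sec4}

\subsection{Preliminaries}

Spaces of maps carry the uniform distance $d$. A {\em near-homeomorphism} is a
uniform limit of homeomorphisms. We need five known results.

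\begin{enumerate}[{\rm (T1)}]
\item A cell-like map from a closed manifold of dimension at most $2$ onto a
metric space is a near-homeomorphism. This is elementary in dimensions $0$ and
$1$. In dimension $2$ it is Moore's theorem in the form of
\cite[Section 25]{Da}.
\item A cell-like map between closed topological manifolds of the same
dimension $k\ge3$ is a near-homeomorphism. See \cite{Si} for $k\ge5$ and
\cite{Qu} for $k=4$. For $k=3$ combine \cite{Ar}, \cite{Si} with Perelman's
solution of the Poincar\'e conjecture \cite{MT}.
\item If $g$ is a cell-like map from a closed manifold of dimension at least
$3$ onto a finite-dimensional metric space, then $g\times\id_{\T^2}$ is a
near-homeomorphism. This is Edwards' approximation theorem combined with
Daverman's theorem that the product of such an image with $\R^2$ has the
disjoint disks property \cite[Sections 24, 26]{Da}.
\item The homeomorphism group $\Homeo(X)$ of a closed manifold $X$ is locally
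contractible \cite{Ch}, \cite{EK}.
\item (Michael \cite[Theorem 1.2]{Mi}) Let $D$ be a compact metric space of
finite dimension, $Y$ a completely metrizable space, and $y\mapsto\Phi(y)$ a
lower semicontinuous map from $D$ to the nonempty closed subsets of $Y$. Assume
that each neighborhood $U$ of a point of $\bigcup_y\Phi(y)$ contains a
neighborhood $V$ of that point such that, for all $y'\in D$, every map of a
sphere into $V\cap\Phi(y')$ is null-homotopic in $U\cap\Phi(y')$. Then $\Phi$
has a continuous selection near each point of $D$.
\end{enumerate}

The first half of the next proof is the method of Dyer and Hamstrom \cite{DH}.

\begin{proposition}\label{bundle}
Let $E$ be a closed manifold and $\varphi:E\to N$ an Ehresmann fibration. Let
$\psi:E\to N$ and $h:E\to E$ be continuous maps with $\psi\circ h=\varphi$. If
$h:\varphi^{-1}(y)\to\psi^{-1}(y)$ is a near-homeomorphism for every $y\in N$,
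then $h$ is a uniform limit of homeomorphisms $H$ with $\psi\circ H=\varphi$.
\end{proposition}

\begin{proof}
We first show that $\psi$ is locally trivial. Trivialize $\varphi$ over a
closed disk $D\subset N$, with fiber $X$. Then $h$ becomes a continuous family
of near-homeomorphisms $g_y:X\to\psi^{-1}(y)$. Let $Y$ be the space of
topological embeddings $X\to E$. It is a $G_\delta$ set in the space of all
continuous maps, and hence completely metrizable. The set $\Phi(y)$ of
homeomorphisms $X\to\psi^{-1}(y)$ is nonempty and closed in $Y$.

Fix $k\in\Phi(y)$ and $\eta>0$. Choose $a\in\Phi(y)$ and $a'\in\Phi(y')$ within
$\eta$ of $g_y$ and $g_{y'}$, respectively. Then $a'a^{-1}k\in\Phi(y')$, and
\[
d(a'a^{-1}k,k)=d(a',a)\le2\eta+d(g_y,g_{y'}).
\]
So $\Phi$ is lower semicontinuous. Next let $k',k''\in\Phi(y')$ be within
$\eta$ of $k$. Then $b:=(k')^{-1}k''\in\Homeo(X)$ satisfies $d(kb,k)\le2\eta$.
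As $k^{-1}$ is uniformly continuous, $b$ is close to $\id$ when $\eta$ is
small, uniformly in $y'$, $k'$ and $k''$. A sphere in $\Phi(y')$ near $k$ is
thus the composition of one $k'$ with a sphere in $\Homeo(X)$ near $\id$. By
(T4) it contracts in $\Phi(y')$ near $k$. Now (T5) gives a continuous selection
$y\mapsto k_y$ on a compact neighborhood $D'$ of any given interior point of
$D$. The map $(y,x)\mapsto k_y(x)$ is a continuous bijection
$D'\times X\to\psi^{-1}(D')$, and hence a trivialization.

Cover $N$ by the interiors of finitely many compact sets $D_\alpha$ over which
both $\varphi$ and $\psi$ are trivialized. Over $D_\alpha$, the map $h$ is a
continuous family $g^\alpha_y:X\to X$. By an {\em $\eta$-equivalence} over a
closed set $Q\subset N$ we mean a fiber-preserving homeomorphism
$\varphi^{-1}(Q)\to\psi^{-1}(Q)$ within $\eta$ of $h$. We claim that, for each
$j$ and $\eta$, every sufficiently fine triangulation of $N$ admits an
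$\eta$-equivalence over its $j$-skeleton. The case $j=0$ is the hypothesis, and
the case $j=n$ is the proposition.

Assume the claim for $j$, and take an $\eta'$-equivalence over the $j$-skeleton
of a fine triangulation. Each $(j+1)$-simplex $\Delta$ lies in some $D_\alpha$,
and over $\partial\Delta$ the equivalence is a map
$\partial\Delta\to\Homeo(X)$. The finitely many trivializations and their
inverses are uniformly continuous. Hence, if $\eta'$ and the mesh are small,
all values of this map are uniformly close to all $g^\alpha_y$, $y\in\Delta$.
Since $d$ is invariant under right translation, (T4) extends the map over
$\Delta$ with image of uniformly small diameter. For small enough $\eta'$ and
mesh, these extensions form an $\eta$-equivalence over the $(j+1)$-skeleton.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Assertion (i) is Proposition \ref{family} together with Eq.\,\eqref{flow}. The
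next lemma completes the proof of (ii).

\begin{lemma}\label{celllike}
For every $y\in N$ the map $h_0:f^{-1}(y)\to F^{-1}(y)$ is cell-like.
\end{lemma}

\begin{proof}
Let $z\in F^{-1}(y)$ and $K:=h_0^{-1}(z)$. Since $h_0$ is surjective and
$F\circ h_0=f$, the set $K$ is a nonempty compact subset of $f^{-1}(y)$. Let
$U$ be a neighborhood of $K$ in $f^{-1}(y)$. By compactness, $U$ contains
$f^{-1}(y)\cap h_0^{-1}(\ol B_\eta(z))$ for some $\eta>0$.

By Eq.\,\eqref{flow}, $h_t(K)\subset\ol B_{Ct}(z)$. For small $t$ let $c_s$,
$s\in[0,1]$, be the radial contraction of this ball, with $c_0=\id$ and
$c_1\equiv z$. On the ball, $f_t$ is within $Ct$ of $y$. So
\[
\Gamma_s(x):=h_t^{-1}\big(r_t(c_s(h_t(x)),y)\big)\qquad(x\in K)
\]
is defined for small $t$. By Eqs.\,\eqref{flow} and \eqref{rt}, it is a
homotopy in $f^{-1}(y)$ from the inclusion of $K$ to a constant map.
Eqs.\,\eqref{kt} and \eqref{rt} give $d_M(h_0(\Gamma_s(x)),z)\le Ct$. Hence the
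homotopy stays in $U$ once $Ct\le\eta$.
\end{proof}

\begin{lemma}\label{hurewicz}
$F$ is a Hurewicz fibration, and $h_0$ is a fiber homotopy equivalence from $f$
to $F$.
\end{lemma}

\begin{proof}
Fix a small $\sigma>0$. For $(x,y)$ with $t:=d_N(F(x),y)<\sigma$ define
\[
S(x,y):=k_t(r_t(x,y))\quad\text{if }t>0,\qquad S(x,y):=x\quad\text{if }t=0.
\]
This makes sense because $d_N(f_t(x),y)\le Ct$. By Eqs.\,\eqref{kt} and
\eqref{rt},
\[
F(S(x,y))=y,\qquad d_M(S(x,y),x)\le C\,d_N(F(x),y).
\]
The map $S$ is continuous where $t>0$, and the last inequality gives continuity
where $t=0$. Let $V\subset N$ be open of diameter less than $\sigma$. If $g_s$
is a homotopy with values in $V$, and $\wt g_0$ is a lift of $g_0$, then
$S(\wt g_0,g_s)$ is a lift of $g_s$ starting at $\wt g_0$. So $F$ is a Hurewicz
fibration over each such $V$. This property is local over a paracompact base
\cite[Theorem 4.8]{Do}, which proves the first assertion.

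The map $h_0$ is homotopic to $\id$ and satisfies $F\circ h_0=f$. A
fiber-preserving map between Hurewicz fibrations which is a homotopy
equivalence is a fiber homotopy equivalence \cite[Theorem 6.1]{Do}.
\end{proof}

Lemma \ref{hurewicz} is assertion (iii). Suppose that $m-n\le2$, or that all
fibers of $F$ are closed $(m-n)$-manifolds. By Lemma \ref{celllike} and (T1) or
(T2), $h_0$ is a near-homeomorphism on each fiber. Proposition \ref{bundle},
applied to $(f,F,h_0)$, then gives the homeomorphisms in (iv). Conversely, if
$F\circ H=f$ for a homeomorphism $H$, then the fibers of $F$ are homeomorphic
to those of $f$. This proves (iv).

The fibers of $F$ are subsets of $M$, so they have finite dimension. By (T1) or
(T3), $h_0\times\id_{\T^2}$ is a near-homeomorphism on each fiber of
$f\circ\pr$. Proposition \ref{bundle} with $E=M\times\T^2$ gives (v).
\hfill$\Box$

\section{Proof of the logarithmic criterion (Theorem \ref{criterion})}
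\label{sec5}

We show that each scalar component of a blow-up of $F$ is close to an affine
function on every ball, with an error independent of the dimension. We then
compare these affine functions over dyadic scales. Such comparisons go back to
John \cite{Jo}. A logarithm of the dimension also occurs in Kalton's estimate
\cite{Kal} for the distance from a quasi-isometry of a ball to an isometry. We
write $\B$ for the open unit ball of a Euclidean space.

\begin{lemma}[Key Lemma]\label{key}
Let $g:\R^m\to\R$ be Lipschitz and $\theta>0$. Suppose that for all $x\in\R^m$
and $s>0$ there is a vector $u(x,s)$ with
\begin{equation}\label{flat}
|g(x+y)-g(x)-\langle u(x,s),y\rangle|\le\theta s\qquad(\|y\|\le s).
\end{equation}
Then $\|\mean_{\B}\nabla g-u(0,2)\|\le\theta\,(7.2+2.2\log m)$.
\end{lemma}

\begin{proof}
Let $e$ be a unit vector, and suppose that $\ol B_s(x')\subset\ol B_{2s}(x)$.
The number $g(x'+se)-g(x'-se)$ is within $2\theta s$ of
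$2s\langle u(x',s),e\rangle$, and within $4\theta s$ of
$2s\langle u(x,2s),e\rangle$. Hence
\begin{equation}\label{step}
\|u(x',s)-u(x,2s)\|\le3\theta .
\end{equation}
Consider a chord of $\B$ parallel to $e$, with midpoint $x'$ and length $2b$.
Choose the integer $j\ge0$ with $b\le2^{-j}<2b$. By Eq.\,\eqref{flat}, the mean
of $\partial_eg$ on the chord is within $2\theta$ of
$\langle u(x',2^{-j}),e\rangle$. Apply Eq.\,\eqref{step} to the $j+1$
inclusions
$\ol B_2(0)\supset\ol B_1(x')\supset\dots\supset\ol B_{2^{-j}}(x')$. We find
that this mean differs from $\langle u(0,2),e\rangle$ by at most
$\theta(5+3\log_2(1/b))$.

Every point $x$ of the chord satisfies $b^2=1-\|x'\|^2\ge1-\|x\|$. Moreover
\[
\mean_{x\in\B}\,\log\frac1{1-\|x\|}=\int_0^1\frac{1-r^m}{1-r}\,dr
=\sum_{k=1}^m\frac1k\le1+\log m .
\]
Fubini's theorem now gives
\[
\Big|\mean_{\B}\partial_eg-\langle u(0,2),e\rangle\Big|
\le\theta\Big(5+\frac{3(1+\log m)}{2\log2}\Big)\le\theta\,(7.2+2.2\log m).
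\]
Since $e$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{flatness}
Put $\ve:=\ve_m$. Let $G:\R^m\to\R^n$ be $1$-Lipschitz, and assume one of the
following:
\begin{enumerate}[{\rm (a)}]
\item for all $x\in\R^m$, $R>0$ and unit vectors $w\in\R^n$ we have
$G(x)+(1-\ve^2)Rw\in G(\ol B_R(x))$;
\item $m=n$ and $\|G(x)-G(x')\|\ge\|x-x'\|/(1+\ve)$ for all $x,x'$.
\end{enumerate}
Then $\mean_\B dG$ is surjective.
\end{lemma}

\begin{proof}
Fix a unit vector $w\in\R^n$ and put $g:=\langle G,w\rangle$. We must show that
$\mean_\B\nabla g\ne0$. It suffices to establish Eq.\,\eqref{flat} with
$\theta=4.25\,\ve$ and $\|u(x,s)\|\ge1-\ve^2$. Indeed, the error in Lemma
\ref{key} is then at most $4.25\cdot0.225<0.96<1-\ve^2$.

In case (a) put $R:=s/(\sqrt2\,\ve)$. Choose $u_\pm$ with $\|u_\pm\|\le1$ and
$g(x+Ru_\pm)=g(x)\pm(1-\ve^2)R$. Since $g$ is $1$-Lipschitz,
$\|u_+\|\ge1-\ve^2$ and $\|u_+-u_-\|\ge2(1-\ve^2)$. The parallelogram law gives
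$\|u_++u_-\|\le2\sqrt2\,\ve$. For $\|y\|\le s$ we have
\[
\|Ru_\pm-y\|\le R-\langle u_\pm,y\rangle+\frac{s^2}{2R},\qquad
\ve^2R+\frac{s^2}{2R}=\sqrt2\,\ve s .
\]
Comparing $g(x+y)$ with $g(x+Ru_\pm)$, we obtain
\[
\langle u_+,y\rangle-\sqrt2\,\ve s\le g(x+y)-g(x)
\le-\langle u_-,y\rangle+\sqrt2\,\ve s .
\]
So Eq.\,\eqref{flat} holds with $u(x,s):=u_+$ and constant
$3\sqrt2\,\ve<4.25\,\ve$.

In case (b) the image of $G$ is closed, and it is open by invariance of domain.
So there is $u$ with $G(x+su)=G(x)+sw$, and then $1\le\|u\|\le1+\ve$. For
$\|y\|\le s$ we have
\begin{align*}
2s\,(g(x+y)-g(x))&=\|G(x+y)-G(x)\|^2+\|G(x+su)-G(x)\|^2\\
&\qquad-\|G(x+y)-G(x+su)\|^2,\\
2s\,\langle u,y\rangle&=\|y\|^2+\|su\|^2-\|y-su\|^2 .
\end{align*}
Each square in the first identity is the corresponding square in the second
multiplied by a factor in $[1-2\ve,1]$. Hence the right-hand sides differ by at
most $2\ve(2+\ve)^2s^2$. So Eq.\,\eqref{flat} holds with $u(x,s):=u$ and
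constant $\ve(2+\ve)^2<4.25\,\ve$, because $\ve\le1/32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $p\in U$ and $A=\lim A_{r_i}(x_i)\in\cA F(p)$. Identify $T_{x_i}M$ with
$T_pM$ by parallel transport, and set
\[
G_i(v):=\frac{F(\exp_{x_i}r_iv)-F(x_i)}{a\,r_i}.
\]
On bounded sets, $r_i^{-1}d_M(\exp_{x_i}r_iv,\exp_{x_i}r_iv')$ converges
uniformly to $\|v-v'\|$. Also the ratio of $d_N$ to the distance of $\R^\ell$
tends to $1$ at small scales. Hence a subsequence of $G_i$ converges locally
uniformly to a $1$-Lipschitz map $G:T_pM\to T_{F(p)}N$. The divergence theorem
gives $A=a\mean_\B dG$.

Hypothesis (b) passes directly to (b) of Lemma \ref{flatness}. Assume (a), and
fix $v\in T_pM$, $R>0$ and a unit vector $w\in T_{F(p)}N$. Put
$q_i:=\exp_{x_i}r_iv$, and choose unit vectors $w_i\in T_{F(q_i)}N$ tending to
$w$. For large $i$ the point $\exp_{F(q_i)}((1-\ve_m^2)ar_iRw_i)$ has a
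preimage $\exp_{x_i}r_iv_i$ in $\ol B_{r_iR}(q_i)$. A limit point $v'$ of $v_i$
satisfies $\|v'-v\|\le R$ and $G(v')=G(v)+(1-\ve_m^2)Rw$. This is (a) of Lemma
\ref{flatness}. In both cases $A$ has rank $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{shikata}]
Theorem \ref{criterion} (b) holds with $U=M$ and $a=\Lip(F)$, so Theorem
\ref{main} applies. By (i) and (iv), the local diffeomorphisms
$f_t=F\circ H\circ h_t^{-1}$ are bijective and converge uniformly to $F$.
\end{proof}

\begin{remark}\label{spiral}
The classical logarithmic spiral shows that our hypothesis is strictly weaker
than Clarke's. For $\alpha>0$ let $F(z):=z|z|^{\sqrt{-1}\,\alpha}$ on the unit
disk of $\C$, and extend $F$ by the identity to a flat torus containing the
disk. Both $F$ and $F^{-1}$ are $(1+\alpha)$-Lipschitz, so Theorem
\ref{criterion} applies for small $\alpha$. On the other hand,
$dF_{\mu z}=-dF_z$ for $\mu=e^{-\pi/\alpha}$ and $0<|z|<1$. Hence
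$0\in\partial F(0)$.
\end{remark}

\section{Proof of sharpness (Theorem \ref{sharp})}\label{sec6}

\subsection{A fiber which is not a manifold}

The fiber is $\R^3$ with a Whitehead continuum collapsed to a point. The
unlinking of the Whitehead curve in $\R^4$ underlies \cite{AR}, and
self-similar realizations of such spaces in $\R^4$ are due to Semmes
\cite{Se}. The additional step here is to make a defining map nonsingular in
the mean by adding many variables.

Let $T\subset\R^3$ be a smooth unknotted solid torus with $0\in\Int T$. Let
$\phi:T\to\Int T$ be an orientation-preserving embedding onto a tubular
neighborhood of the Whitehead curve. That curve is null-homotopic in $T$. The
manifold $W:=T\setminus\Int\phi(T)$ is the exterior of the Whitehead link. As
this link is not split, both boundary tori of $W$ are $\pi_1$-injective.

Write $p=(x,y)\in\R^3\times\R$, regard $y$ as a function on $\R^4$, and set
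$P:=T\times[-1,1]$. Fix $\lambda\in(0,1)$ so small that $\lambda P$ lies in a
ball in $\Int P$.

\begin{lemma}\label{isotopy}
For a suitable choice of $\phi$ there is a smooth isotopy $\Psi_s$ of $\R^4$,
with compact support in $\Int P$, such that $\Psi_0=\id$ and
$\Psi_1(\lambda x,\lambda y)=(\phi(x),\lambda y)$ for all $(x,y)\in P$.
\end{lemma}

\begin{proof}
The maps $p\mapsto\lambda p$ and $(x,y)\mapsto(\phi(x),\lambda y)$ are
orientation-preserving embeddings of $P\cong S^1\times D^2\times[-1,1]$ in
$\Int P$. Their core circles are null-homotopic in the $4$-manifold $\Int P$,
and hence isotopic by general position. By uniqueness of tubular neighborhoods,
the two embeddings then differ, up to isotopy, by an element of
$\pi_1(SO(3))=\Z/2$. If this element is nontrivial, we precompose $\phi$ with a
full twist of $S^1\times D^2$, which makes it trivial. The isotopy extension
theorem finishes the proof.
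\end{proof}

We may assume that $\Psi_s$ is defined for all $s\in\R$, and equals $\id$ for
$s\le1/3$ and $\Psi_1$ for $s\ge2/3$. Put $u_s:=y\circ\Psi_s-y$. These
functions are supported in a fixed compact subset of $\Int P$, and $u_1=0$ on
$\lambda P$. For $t=\lambda^\tau\ge0$ define
\[
G(p,t):=y+\sum_{j=0}^\infty\lambda^ju_{\tau-j}(\lambda^{-j}p),
\]
where $\tau=\infty$ and $u_\infty:=u_1$ if $t=0$.

\begin{lemma}\label{bounds}
$G$ is Lipschitz on $\R^4\times[0,\infty)$ and smooth for $t>0$. There are
$c,C>0$ such that, for all $p,p'\in\R^4$ and $t,t'>0$,
\[
\|\nabla_pG(p,t)\|\ge c,\qquad
\|\nabla_pG(p',t')-\nabla_pG(p,t)\|\le C\,\frac{\|p'-p\|+|t'-t|}{t}.
\]
\end{lemma}

\begin{proof}
Near points with $t\ge1$ we have $G=y$. Let $0<t<1$, and let $j\ge0$ be the
largest integer with $j<\tau$ and $p\in\lambda^j\Int P$; take $j=0$ if there is
none. Near $(p,t)$ the terms of index less than $j$ vanish because $u_1=0$ on
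$\lambda P$, and those of index greater than $j$ vanish by the choice of $j$.
So near $(p,t)$,
\[
G=\lambda^j\,(y\circ\Psi_{\tau-j})(\lambda^{-j}p).
\]
Here $\lambda^j\ge t$, and the derivative in $\tau$ vanishes unless
$\lambda^j\le t/\lambda$. Also $|d\tau/dt|=1/(t|\log\lambda|)$. Therefore
\[
c\le\|\nabla_pG\|\le C,\qquad|\partial_tG|\le C,\qquad
\|\nabla_p^2G\|+\|\partial_t\nabla_pG\|\le C/t .
\]
The series converges uniformly, so $G$ is Lipschitz up to $t=0$. The second
inequality of the lemma follows by integration if $t'\ge t/2$, and from the
boundedness of $\nabla_pG$ otherwise.
\end{proof}

\begin{lemma}\label{notmanifold}
The set $Z:=\{p\in\R^4\,|\,G(p,0)=0\}$ is not a topological manifold near $0$.
\end{lemma}

\begin{proof}
On $P\setminus\Int\lambda P$ we have $G(\cdot,0)=y\circ\Psi_1$. So $\Psi_1$
maps $Y:=Z\cap(P\setminus\Int\lambda P)$ onto $W\times\{0\}$. The boundary tori
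of $Y$ are $\Sigma:=\partial T\times\{0\}$ and $\lambda\Sigma$. Since
$G(\lambda p,0)=\lambda G(p,0)$ for $p\in P$, the set $(Z\cap P)\setminus\{0\}$
is the union of the copies $\lambda^jY$, $j\ge0$, of $W$, glued successively
along the tori $\lambda^j\Sigma$. By van Kampen's theorem each of these tori is
$\pi_1$-injective in the union. If $Z$ were a manifold near $0$, it would have
dimension $3$, and $0$ would have a neighborhood $V\subset Z\cap P$ with
$V\setminus\{0\}$ simply connected. But $V\setminus\{0\}$ contains
$\lambda^j\Sigma$ for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (A)]
Put $J:=n-1$, and define $F:\R^4\times\R^J\to\R\times\R^J$ by
$F(p,z):=(G(p,\|z\|),z)$. The mean of $dF$ over the ball of radius $r$ about
$(p,z)$ is block triangular. Its diagonal blocks are the identity of $\R^J$ and
\[
b:=\mean_{(\xi,\zeta)\in\B}\nabla_pG(p+r\xi,\|z+r\zeta\|),
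\]
where $\B\subset\R^4\times\R^J$ is the unit ball. Choose the first axis of
$\R^J$ to contain $z$. Put $t:=(\|z\|^2+r^2)^{1/2}$ and $t':=\|z+r\zeta\|$.
Then $r\le t$, and
\[
\frac{|t'-t|}{t}\le\frac{|t'^2-t^2|}{t^2}
=\frac{\big|2r\langle z,\zeta\rangle-r^2(1-\|\zeta\|^2)\big|}{t^2}
\le|\zeta_1|+1-\|\zeta\|^2 .
\]
The square of each coordinate has mean $1/(J+6)$ on $\B$. Lemma \ref{bounds}
therefore gives
\[
\|b-\nabla_pG(p,t)\|\le C\mean_\B\big(\|\xi\|+|\zeta_1|+1-\|\zeta\|^2\big)
\le C\Big(\frac3{\sqrt{J+6}}+\frac6{J+6}\Big).
\]
The constants $c$ and $C$ do not depend on $J$. So for large $J$ we have
$\|b\|\ge c/2$ for all balls, and every point is nonsingular in the mean.

The map $F$ differs from the projection $(p,z)\mapsto(y,z)$ by a compactly
supported map. Repeating this difference periodically, with a large period, we
obtain a map $\T^{n+3}\to\T^n$. Its fiber over $0$ agrees with $Z$ near the
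origin, so it is not a manifold. Its fibers over points with $z\neq0$ are
smooth manifolds. Hence it is not locally trivial.
\end{proof}

\subsection{A fiber of large Hausdorff dimension}

Izmailov \cite{Iz} observed that a compact convex set of surjections need not
admit a common complement to their kernels. We use an explicit convex set for
which the kernel directions are widely spread. Let
$\omega:=e^{2\pi\sqrt{-1}/3}$, and define
\[
S_k:=\{z\in\C\setminus\{0\}\,|\,|\arg(\omega^{-k}z)|<\pi/3\},\qquad
\cO:=\{A\in\cL(\R^3,\C)\,|\,Ae_k\in S_k,\ k=1,2,3\}.
\]
The set $\cO$ is open and convex. A real line through $0$ meets at most two of
the three disjoint sectors $S_k$, so every element of $\cO$ is surjective.

We will lengthen a fiber by letting one coordinate oscillate while the other
two increase. This is a continuous analogue of the long $2$-increasing
sequences of triples studied by Loh \cite{Lo} and by Gowers and Long \cite{GL}.

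A smooth map $G:\R^3\to\C$ is {\em admissible} if $dG\in\cO$ everywhere. A
segment $I=q+[0,1]v$, where $v$ has positive coordinates, is {\em flat} for $G$
if $G$ vanishes on $I$ and is affine near $I$. We call $v$ the {\em vector} of
$I$. In the next two lemmas $I$ is flat for an admissible $G$, and a
{\em modification} is an admissible map equal to $G$ outside a prescribed
neighborhood of $I$. In their proofs we take $q=0$.

\begin{lemma}\label{change}
If $A'\in\cO$ and $A'v=0$, then there is a modification $G'$ for which $I$ is
flat and $dG'=A'$ near $I$.
\end{lemma}

\begin{proof}
Near $I$, the map $G$ equals a linear map $A\in\cO$ with $Av=0$. Let
$\varrho(x)$ be the distance from $x$ to $\R v$. Since
$\int_0^\eta d\varrho/\varrho=\infty$, there is a smooth function
$\beta:[0,\infty)\to[0,1]$ which equals $1$ near $0$, vanishes on
$[\eta,\infty)$, and satisfies $|\varrho\,\beta'(\varrho)|\le\eta$. Put
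$\chi(x):=\alpha(\langle x,v\rangle)\beta(\varrho(x))$, where $\alpha$ is a
fixed cutoff function equal to $1$ near $[0,\|v\|^2]$ and supported in a
slightly longer interval. For small $\eta$ we have $G=A$ near the support of
$\chi$. Set $G':=G+\chi\cdot(A'-A)$. Since $|(A'-A)x|\le C\varrho(x)$, we have
\[
dG'=(1-\chi)A+\chi A'+O(\eta)
\]
on that support. This lies in $\cO$ for small $\eta$.
\end{proof}

\begin{lemma}\label{stretch}
Let $v'$ be obtained from $v$ by multiplying one coordinate by $40$. Then there
is a modification which has finitely many disjoint flat segments in the
prescribed neighborhood of $I$, whose vectors are positive multiples of $v'$
with sum $v'/2$.
\end{lemma}

\begin{proof}
By cyclic symmetry we may assume that $v'=v+39v_3e_3$. Choose a smooth function
$\sigma$ of period $1$ with $\sigma(t)=t$ near $[0,1/2]$, and put
$C_0:=39(v_3/v_1)\max|\sigma'|$. For $s>0$ define $A'\in\cO$ by
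\[
A'e_1:=\frac{\sqrt{-1}}{v_1},\qquad A'e_2:=-\frac{\sqrt{-1}+s}{v_2},\qquad
A'e_3:=\frac{s}{v_3}.
\]
Then $A'v=0$. Fix $s$ so small that the compact set
\[
\cK':=\{A'-\tau\,(A'e_3)\,dx_1\,|\,|\tau|\le C_0\}
\]
lies in $\cO$. By Lemma \ref{change} we may assume that $G=A'$ on a small
neighborhood of $I$. Choose a cutoff function $\chi$ with values in $[0,1]$
which is supported there and equals $1$ near $I$. For a positive integer $j$
set
\[
G':=G-\psi\cdot A'e_3,\qquad
\psi(x):=\frac{39v_3}{j}\,\chi(x)\,\sigma\Big(\frac{jx_1}{v_1}\Big).
\]
On the support of $\chi$, the differential $dG'$ is within $O(1/j)$ of $\cK'$.
So $G'$ is admissible for large $j$.

For large $j$ the curve $\gamma(t):=tv+(39v_3/j)\,\sigma(jt)\,e_3$,
$t\in[0,1]$, lies in the interior of $\{\chi=1\}$. There
$G'(x)=A'(x-\psi(x)e_3)$, so $G'\circ\gamma=0$. The images under $\gamma$ of
the intervals $[k/j,(k+1/2)/j]$, $0\le k<j$, are disjoint flat segments, each
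with vector $v'/(2j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (B)]
Define $A\in\cO$ by $Ae_k:=\omega^k$. Its kernel is spanned by $(1,1,1)$. Start
with the map $A$ and a flat segment of length $1$ in the unit ball
$\B\subset\R^3$. Apply Lemma \ref{stretch} to the first, second and third
coordinates in turn, each time to all current segments and in disjoint
neighborhoods inside $\B$. The resulting segments are parallel to $(1,1,1)$ and
have total length $40/8=5$. Finally apply Lemma \ref{change} to each of them
with $A'=A$. We obtain an admissible map $G=A+u$, where $u$ has compact support
in $\B$ and $du=0$ near the segments.

For small $\lambda>0$, place points $b_1,\dots,b_k$ on the segments at spacing
$2.2\lambda$, so that $k\ge2/\lambda$. Put $T_i(x):=b_i+\lambda x$. If
$\lambda$ is small enough, the balls $T_i(\ol\B)$ are disjoint, lie in $\B$,
and satisfy $G(x)=A(x-b_i)$ for $x\in T_i(\ol\B)$. For a word
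$w=i_1\cdots i_j$ of length $|w|=j\ge0$ put
$T_w:=T_{i_1}\circ\dots\circ T_{i_j}$, and define
\[
F:=A+\sum_w\lambda^{|w|}\,u\circ T_w^{-1}.
\]
Terms of equal length have disjoint supports, so the series converges
uniformly. The differential of the term with index $w$ vanishes outside
$T_w(\B\setminus\bigcup_iT_i(\ol\B))$, and these sets are pairwise disjoint.
Hence the differentials of all partial sums lie in the compact convex set
$\cK\subset\cO$ spanned by the values of $dG$. In particular $F$ is Lipschitz.
By the divergence theorem, the mean of $dF$ over any ball lies in $\cK$. By the
same theorem, at a point of differentiability $dF$ is the limit of its means
over small balls. Therefore $\partial F(x)\subset\cK$ for all $x$, and every
point is nonsingular in the sense of Clarke.

On $\ol\B$ we have $F\circ T_i=\lambda F$. So $|F|\le C\lambda^{|w|}$ on
$T_w(\ol\B)$, and $F$ vanishes on the self-similar Cantor set
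\[
E:=\bigcap_{j\ge0}\ \bigcup_{|w|=j}T_w(\ol\B).
\]
Its Hausdorff dimension is $\log k/\log(1/\lambda)>1$ by \cite{Hu}.

The map $F-A$ is supported in $\B$, and $A(\Z^3)=\Z[\omega]$. Repeating $F-A$
periodically gives a map $\R^3/3\Z^3\to\C/3\Z[\omega]$, which settles the case
$(m,n)=(3,2)$. In general we use the map
\[
\T^3\times\T^{n-2}\times\T^{m-n-1}\to\T^2\times\T^{n-2},\qquad
(x,y,z)\mapsto(F(x),y).
\]
It is everywhere nonsingular in the sense of Clarke. One of its fibers contains
a copy of $E\times\T^{m-n-1}$, whose Hausdorff dimension exceeds $m-n$.
\end{proof}

\end{document}
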